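\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Rd}{{\R^d}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\xz}{\xi\!\cdot\! z}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title{\bf L\'evy multipliers and two-point averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ba\~nuelos and Bogdan that L\'evy
multipliers have norm at most $p^*-1$ on $L^p(\Rd)$, $1<p<\infty$. The
symbol is built from zero by repeated two-point averaging, and each step
preserves an integral inequality for Burkholder's function. The proof is
self-contained and uses no martingales or semigroups.
\end{abstract}

\section{Introduction}

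The second order Riesz transforms $R_jR_k$ are the Fourier multipliers on
$\Rd$ with symbols $-\xi_j\xi_k/|\xi|^2$. Their $L^p$ bounds are governed
by the constant $p^*-1$, where
\[
1<p<\infty\,,\qquad q=p/(p-1)\,,\qquad p^*=\max(p,q)\,.
\]
This is the best constant in Burkholder's inequality for martingale
transforms \cite{Bu84,Bu88}. Ba\~nuelos and Wang \cite{BW} transferred that
inequality to $R_jR_k$ by means of Brownian motion. Nazarov and Volberg
\cite{NV} then proved that
\begin{equation}\label{eq:nv}
\|(R_1^2-R_2^2)f\|_p\leq (p^*-1)\|f\|_p\,,
\end{equation}
and Geiss, Montgomery-Smith and Saksman \cite{GMS} showed that
\eqref{eq:nv} is sharp. Much of this work was motivated by Iwaniec's
conjecture that the Beurling--Ahlfors operator has norm $p^*-1$, which was
recently confirmed in \cite{A}.

Ba\~nuelos and Bogdan \cite{BB} found a large class of multipliers which
obey the bound in \eqref{eq:nv}. Our aim is to prove their theorem by
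elementary means. Let $V\neq 0$ be a L\'evy measure, that is, a nonnegative
Borel measure on $\Rd$ with
\begin{equation}\label{eq:levy}
V(\{0\})=0\,,\qquad \int_\Rd \min(|z|^2,1)\,V(dz)<\infty\,.
\end{equation}
For a Borel function $\phi:\Rd\to\C$ with $|\phi|\leq 1$ put
\begin{equation}\label{eq:M}
M(\xi)=\frac{\int_\Rd(1-\cos\xz)\,\phi(z)\,V(dz)}
            {\int_\Rd(1-\cos\xz)\,V(dz)}\,.
\end{equation}
We set $M=0$ where the denominator vanishes. This happens only on a set of
measure zero, see Section~\ref{s:m}.

\begin{theorem}[Ba\~nuelos and Bogdan]\label{th}
Let $\M$ be the operator on $L^2(\Rd)$ given by
$\widehat{\M f}=M\widehat f$. For every $1<p<\infty$ it extends uniquely
from $L^2\cap L^p$ to a bounded operator on the complex space $L^p(\Rd)$,
and
\begin{equation}\label{eq:main}
\|\M f\|_p\leq (p^*-1)\|f\|_p\,,\qquad f\in L^p(\Rd)\,.
\end{equation}
\end{theorem}

In \cite{BB} both $V$ and $\phi$ are symmetric. That assumption was removed
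in \cite{BBB}, and we shall not need it.

The proofs in \cite{BB,BBB} represent $\M$ through martingales of a
compound Poisson process. They use the L\'evy system, It\^o's formula and
quadratic variations, and take the estimate itself from Wang's theorem on
differential subordination in continuous time \cite{W}. The extension to
UMD spaces in \cite{Y} follows the same plan. An analytic route to the
constant $p^*-1$ was taken in \cite{NV} and, for nearest neighbor jumps on
discrete groups, by Domelevo and Petermichl \cite{DP}. There one derives a
Bellman function of four variables from Burkholder's theorem, mollifies it,
and composes it with a heat semigroup to obtain a bilinear embedding. The
square function approach of \cite{BBL} avoids martingale transforms but
loses the constant. For the weak type $(1,1)$ endpoint see \cite{BHV}.

The proof below works directly with symbols. Its main point is that the
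substitution
\begin{equation}\label{eq:step}
m(\xi)\ \longmapsto\ \widetilde m(\xi)=
\frac{1+\cos\xz}{2}\,m(\xi)+\frac{1-\cos\xz}{2}\,\theta\,,
\qquad z\in\Rd\,,\ |\theta|\leq 1\,,
\end{equation}
preserves a certain integral inequality which implies \eqref{eq:main} for
$p\leq 2$. If we take $\theta=\phi(z)$ and average over $z$ with respect to
a probability measure $V$, then $M$ is a fixed point of the resulting map,
and the iterates of $0$ converge to it.

The integral inequality involves the special function which underlies the
martingale inequalities of \cite{Bu88,W}. This function and its properties
(b) and (c) in Lemma~\ref{l:U} are due to Burkholder \cite{Bu88}. We prove
them in full, and our proof of (c) is his calculation in condensed form.
Integral inequalities of the type \eqref{eq:adm} were used by Ba\~nuelos
and Os\k{e}kowski \cite[Section~3]{BO}, who obtained them from the
martingale representation by linearizing in the second variable. Recovering
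a singular integral as an average of discrete operators is an idea familiar
from \cite{P,DV}. What appears to be new is the invariance under
\eqref{eq:step} and its use in place of the stochastic or semigroup
representation of $\M$. None of the results cited above is used in the
proof.

We write $\Sch$ for the complex Schwartz class on $\Rd$ and
$\widehat f(\xi)=\int e^{i\xi\cdot x}f(x)\,dx$. Integrals without limits
are over $\Rd$. By a {\it symbol}\/ we mean a Borel function $m:\Rd\to\C$
with $|m|\leq 1$. For $f\in\Sch$ we let
\begin{equation}\label{eq:T}
T_mf(x)=(2\pi)^{-d}\int e^{-i\xi\cdot x}\,m(\xi)\widehat f(\xi)\,d\xi\,,
\qquad x\in\Rd\,.
\end{equation}
This is a bounded continuous function, and $\M f=T_Mf$.

Section~\ref{s:p} contains the whole proof of Theorem~\ref{th}. In
Section~\ref{s:m} we give two examples and explain how the argument is
related to martingales.

\section{Proof of Theorem~\ref{th}}\label{s:p}

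Until the last paragraph of this section we assume that $1<p\leq 2$, so
that $p^*-1=1/(p-1)$. Burkholder's function is
\[
U(v,w)=\big((p-1)|w|-|v|\big)\big(|v|+|w|\big)^{p-1}\,,\qquad v,w\in\C\,.
\]

\begin{lemma}\label{l:U}
Let $\gamma=p^{2-p}(p-1)^{p-1}$. For all $v,w,h,k\in\C$,
\begin{itemize}
\item[\rm(a)] $U(v,\cdot)$ is convex, and $U(v,w)\geq U(v,0)=-|v|^p$;
\item[\rm(b)] $(p-1)^p|w|^p-|v|^p\leq \gamma\, U(v,w)$;
\item[\rm(c)] $U(v+h,w+k)+U(v-h,w-k)\leq 2U(v,w)$ if $|k|\leq|h|$.
\end{itemize}
\end{lemma}

\begin{proof}
With $a=|v|$, $b=|w|$ and $s=a+b$ we have $U=pbs^{p-1}-s^p$. Fix $a$. For
$b>0$,
\[
\frac{\partial U}{\partial b}=p(p-1)\,\frac bs\,s^{p-1}\,,
\]
which is nonnegative and nondecreasing in $b$. So $U$ is a nondecreasing
convex function of $|w|$, and (a) follows. The same formula gives
\[
\frac{\partial}{\partial b}\big[\gamma U+a^p-(p-1)^pb^p\big]
=p(p-1)^p\,b\,\big((s/p)^{p-2}-b^{p-2}\big)\,.
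\]
The right side is nonpositive for $b\leq a/(p-1)$, that is, for
$b\leq s/p$, and it is nonnegative for larger $b$. The expression in square
brackets vanishes at $b=a/(p-1)$, so it is never negative. This is (b).

In (c) we may assume by continuity that $v\notin\R h$ and $w\notin\R k$.
Then $a=|v+th|$ and $b=|w+tk|$ are positive, smooth and convex functions of
$t\in\R$. Let $s=a+b$ and $G(t)=U(v+th,w+tk)=pbs^{p-1}-s^p$. We have
\begin{align*}
G'/p&=(p-1)bs^{p-2}s'-s^{p-1}a'\,,\\
G''/p&=(p-1)s^{p-2}\big[(b'-a')s'+bs''\big]
       -(p-1)(2-p)bs^{p-3}(s')^2-s^{p-1}a''\,.
\end{align*}
Differentiating $a^2$ and $b^2$ twice, we get $(a')^2+aa''=|h|^2$ and
$(b')^2+bb''=|k|^2$. Hence the last square bracket equals
$|k|^2-|h|^2+sa''$, and
\[
-G''/p=(p-1)s^{p-2}\big(|h|^2-|k|^2\big)
+(p-1)(2-p)bs^{p-3}(s')^2+(2-p)s^{p-1}a''\,.
\]
All three terms are nonnegative. Thus $G(1)+G(-1)\leq 2G(0)$.
\end{proof}

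We call a symbol $m$ {\it admissible}\/ if
\begin{equation}\label{eq:adm}
\int U(f,T_mf)\,dx\leq 0\qquad\text{for every } f\in\Sch\,.
\end{equation}
By Lemma~\ref{l:U}(a) the symbol $0$ is admissible, and for every $m$ the
integrand is bounded below by the integrable function $-|f|^p$. In
particular the integral is well defined in $(-\infty,\infty]$. By
Lemma~\ref{l:U}(b), an admissible symbol satisfies
\begin{equation}\label{eq:bound}
\|T_mf\|_p\leq (p-1)^{-1}\|f\|_p\,,\qquad f\in\Sch\,.
\end{equation}
We will show that $M$ is admissible.

\begin{lemma}\label{l:step}
If $m$ is admissible, $z\in\Rd$, $\theta\in\C$ and $|\theta|\leq 1$, then
the symbol $\widetilde m$ in \eqref{eq:step} is admissible.
\end{lemma}

\begin{proof}
Let $f\in\Sch$ and $\tau f(x)=f(x+z)$. Put $g=(f+\tau f)/2$ and
$h=(f-\tau f)/2$, so that $f=g+h$ and $\tau f=g-h$. The operators
$(I\pm\tau^{-1})(I\pm\tau)/4$ have symbols $(1\pm\cos\xz)/2$. Therefore
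\[
T_{\widetilde m}f
=\frac{I+\tau^{-1}}2\,T_mg+\frac{I-\tau^{-1}}2\,\theta h
=\frac12\,(T_mg+\theta h)+\frac12\,\tau^{-1}(T_mg-\theta h)\,.
\]
We use Lemma~\ref{l:U}(a), translate the second of the resulting integrals
by $z$, and then apply Lemma~\ref{l:U}(c):
\begin{align*}
\int U(f,T_{\widetilde m}f)\,dx
&\leq\frac12\int U(f,T_mg+\theta h)\,dx
    +\frac12\int U(\tau f,T_mg-\theta h)\,dx\\
&=\frac12\int\big[U(g+h,T_mg+\theta h)+U(g-h,T_mg-\theta h)\big]\,dx\\
&\leq\int U(g,T_mg)\,dx\,.
\end{align*}
The last integral is nonpositive because $g\in\Sch$.
\end{proof}

\begin{lemma}\label{l:closed}
The pointwise limit of a sequence of admissible symbols is admissible. So
is the average $m=\int m_z\,\nu(dz)$ of admissible symbols $m_z$, if $\nu$
is a probability measure and $(z,\xi)\mapsto m_z(\xi)$ is Borel.
\end{lemma}

\begin{proof}
If $m_n\to m$ pointwise, then $T_{m_n}f\to T_mf$ pointwise by dominated
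convergence in \eqref{eq:T}, and Fatou's lemma gives \eqref{eq:adm}. For
the average we have $T_mf(x)=\int T_{m_z}f(x)\,\nu(dz)$. By
Lemma~\ref{l:U}(a), Jensen's inequality and Tonelli's theorem,
\[
\int U(f,T_mf)\,dx\leq\iint U(f,T_{m_z}f)\,dx\,\nu(dz)\leq 0\,.
\]
The lower bound $-|f|^p$ justifies the use of both Fatou's lemma and
Tonelli's theorem.
\end{proof}

Suppose now that $V$ is finite. Multiplying $V$ by a positive constant does
not change $M$, so we may assume that $V(\Rd)=1$. Let $m_0=0$ and
\begin{equation}\label{eq:rec}
m_{n+1}(\xi)=\int\left[\frac{1+\cos\xz}{2}\,m_n(\xi)
+\frac{1-\cos\xz}{2}\,\phi(z)\right]V(dz)\,.
\end{equation}
By Lemmas~\ref{l:step} and~\ref{l:closed}, each $m_n$ is admissible. With
$\rho(\xi)=\frac12\int(1-\cos\xz)V(dz)\in[0,1]$, the recursion reads
$m_{n+1}=(1-\rho)m_n+\rho M$. Hence
\[
m_n=\big(1-(1-\rho)^n\big)M\,,\qquad n\geq 1\,.
\]
Since $M=0$ where $\rho=0$, we see that $m_n\to M$ everywhere. Thus $M$ is
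admissible.

For general $V$, the restriction of $V$ to $\{|z|>1/n\}$ is finite, and it
is nonzero for large $n$. The corresponding symbols \eqref{eq:M} converge
to $M$ everywhere. Indeed, their numerators and denominators converge by
\eqref{eq:levy} and dominated convergence, and they all vanish where the
denominator of $M$ does. By Lemma~\ref{l:closed}, $M$ is admissible. So
\eqref{eq:bound} gives \eqref{eq:main} for $f\in\Sch$ and $1<p\leq 2$.

Finally, let $p>2$. The symbol $\overline M$ is of the form \eqref{eq:M},
with $\overline\phi$ in place of $\phi$. By Plancherel's theorem and the
estimate just proved, applied with the exponent $q<2$,
\[
\left|\int T_Mf\;\overline g\,dx\right|
=\left|\int f\;\overline{T_{\overline M}\,g}\,dx\right|
\leq (q-1)^{-1}\|f\|_p\|g\|_q\,,\qquad f,g\in\Sch\,.
\]
As $(q-1)^{-1}=p-1$, we now have \eqref{eq:main} for all $f\in\Sch$ and
$1<p<\infty$. By density, $T_M$ has a unique bounded extension to $L^p$,
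with the same bound. It agrees with $\M$ on $L^2\cap L^p$, because every
function in that space can be approximated by elements of $\Sch$ in both
norms at once. \qed

\section{Miscellanea}\label{s:m}

Let $N$ be the set where the denominator in \eqref{eq:M} vanishes. By
Tonelli's theorem, $\int_N(1-\cos\xz)\,d\xi=0$ for $V$-almost every $z$,
hence for some $z\neq0$. For such $z$ the integrand is positive almost
everywhere. So $N$ has Lebesgue measure zero, and the values assigned to
$M$ on $N$ have no effect on $\M$.

\begin{example}
Let $0<\alpha<2$, and let $V$ be the sum of the measures
$|t|^{-1-\alpha}dt$ carried by the $d$ coordinate axes. Let $\phi=c_j$ on
the $j$-th axis without the origin, where $|c_j|\leq1$. By scaling,
\[
M(\xi)=\frac{c_1|\xi_1|^\alpha+\cdots+c_d|\xi_d|^\alpha}
            {|\xi_1|^\alpha+\cdots+|\xi_d|^\alpha}\,.
\]
This is the basic example of \cite{BB}. Lemma~\ref{l:closed} allows us to
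let $\alpha\to2$, and with the duality argument above we get
$\|\sum_j c_jR_j^2f\|_p\leq(p^*-1)\|f\|_p$ for $1<p<\infty$. This contains
\eqref{eq:nv}. In view of \cite{GMS}, the constant in Theorem~\ref{th}
cannot be lowered when $d\geq2$.
\end{example}

\begin{example}
The symbols of \cite{BBB} also have a Gaussian part:
\begin{equation}\label{eq:gauss}
\frac{\int(1-\cos\xz)\phi(z)V(dz)
      +\frac12\int_{|\eta|=1}(\xi\!\cdot\!\eta)^2\psi(\eta)\mu(d\eta)}
     {\int(1-\cos\xz)V(dz)
      +\frac12\int_{|\eta|=1}(\xi\!\cdot\!\eta)^2\mu(d\eta)}\,,
\end{equation}
where $\mu\geq0$ is a finite measure on the unit sphere, $|\psi|\leq1$, and
$0/0=0$. They are covered by the following approximation, as in \cite{BBB}.
Restrict $V$ to $\{|z|>1/n\}$, add the image of $n^2\mu$ under
$\eta\mapsto\eta/n$, and redefine $\phi(z)$ as $\psi(nz)$ for $|z|=1/n$.
Since $n^2(1-\cos(t/n))\to t^2/2$ locally uniformly, the resulting symbols
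\eqref{eq:M} converge pointwise to \eqref{eq:gauss}. By
Lemma~\ref{l:closed} and duality, \eqref{eq:main} holds for
\eqref{eq:gauss} too.
\end{example}

We close with the probabilistic meaning of \eqref{eq:rec}. Unfolding the
recursion shows that $m_n$ is the average, with respect to
$V(dz_1)\cdots V(dz_n)$, of the trigonometric polynomials
\begin{equation}\label{eq:poly}
\sum_{k=1}^n\phi(z_k)\,\sin^2\frac{\xi\!\cdot\! z_k}{2}\,
\prod_{j<k}\cos^2\frac{\xi\!\cdot\! z_j}{2}\,.
\end{equation}
Fix $z_1,\dots,z_n$, and let $\varepsilon_1,\dots,\varepsilon_n$ be
independent symmetric signs. Consider the isometry
$Jf(x,\varepsilon)=f(x+\frac12\sum_j\varepsilon_jz_j)$, and let $E_k$
denote averaging over $\varepsilon_1,\dots,\varepsilon_k$, with $E_0=I$.
The operator $J^*E_kJ$ has the symbol
$\prod_{j\leq k}\cos^2(\xi\!\cdot\! z_j/2)$. Hence \eqref{eq:poly} is the
symbol of
\[
J^*\Big(\sum_{k=1}^n\phi(z_k)(E_{k-1}-E_k)\Big)J\,.
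\]
The middle factor is a martingale transform on $\{-1,1\}^n$ with constant
coefficients. In \cite{BB} the coefficient $\phi(z)$ becomes known only
when the jump $z$ occurs, which is why differential subordination enters
there. Here the jumps are chosen in advance and only their signs are
random. Lemma~\ref{l:step} is the step of Burkholder's induction which adds
one sign, carried out directly on $\Rd$.

\end{document}
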